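\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\iv}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathcal E}

\title{A short proof of rank-unimodality\\
for one-descent and bitonic compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to a conjecture of Vatter, counting the generalized subwords of a
composition by weight always gives a unimodal sequence. Zhang and Zhang
recently confirmed this for compositions with at most one descent and for
bitonic compositions, by a long argument that includes a computer
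enumeration. We give a short proof of their theorem with no computation.
Let \(P\) be the product of the rank polynomials of the two monotone arms,
and let \(e_n=2P_{n-1}-P_n\). We show that once \(e\) has fallen below an
explicit level beyond the mode of \(P\), it never rises again. This is proved
together with a sign rule for \(e_{n+r}-e_n\), where \(r\) is at least the
largest part. The only outside result used is Pouzet's inequality for the
lower half of the ranks.
\end{abstract}

\noindent\textit{Keywords:} Compositions; generalized subword order;
unimodal sequences; layered permutations.

\noindent\textit{MSC 2020:} 05A20 (primary), 05A15, 06A07.

\section{Introduction}\label{sec:intro}

By a composition we mean a finite, possibly empty, list
\(w=(w_1,\ldots,w_m)\) of positive integers, called its parts. They add up to
the weight \(\wt(w)\). A composition \(u=(u_1,\ldots,u_k)\) is a generalized
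subword of \(w\), written \(u\preceq w\), when there are positions
\(i_1<\cdots<i_k\) with \(u_j\le w_{i_j}\) for all \(j\). We denote by
\(a_n(w)\) the number of distinct \(u\preceq w\) of weight \(n\).

A unimodal sequence is one that first rises weakly and then falls weakly.
Vatter \cite[Conjecture~2.6]{vatter} conjectured that the numbers \(a_n(w)\)
form such a sequence for every \(w\). A descent of \(w\) is a position \(i\)
with \(w_i>w_{i+1}\), and \(w\) is bitonic when it consists of a weakly
increasing list followed by a weakly decreasing one. Our purpose is to give a
short proof of the following theorem of Yibo Zhang and Zhanhe Zhang
\cite[Theorem~1.1]{zz}.

\begin{theorem}\label{thm:main}
The sequence \(a_0(w),\ldots,a_{\wt(w)}(w)\) is unimodal for every
composition \(w\) that is bitonic or has at most one descent.
\end{theorem}

The layered permutation of \(w\) is the direct sum of decreasing permutations
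of lengths \(w_1,\ldots,w_m\). Deleting entries shortens or removes layers, so
its patterns of length \(n\) correspond to the subwords of \(w\) of weight
\(n\) \cite{sagan-vatter}. Vatter's conjecture is therefore a case of the
conjecture of McNamara and Steingr\'imsson \cite[Conjecture~9.4]{ms} that all
intervals of the permutation pattern poset are rank-unimodal.

For monotone \(w\), the theorem follows from work of Sagan \cite{sagan}; see
\cite[Corollary~2.5]{vatter}. As reported in \cite{zz}, Zhanhe Zhang
\cite{zhang} settled several one-descent families by splitting at a largest
part, and Chen \cite{chen} settled all compositions with at most six parts and
some bitonic families. The proof of the full theorem in \cite{zz} uses a
coupling of random subwords, several log-concavity results, numerical
estimates, and a computer check of \(79\,830\) inequalities. None of these is
needed here.

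Put \(F_w(z)=\sum_n a_n(w)z^n\) and \(S_t=z+\cdots+z^t\). As in \cite{zz},
both families reduce to a word \(XMY\) with weakly increasing arms \(X,Y\) and
a largest part \(M\). Let \(P=F_XF_Y\) and \(e=(2z-1)P\). Above the weights of
the arms, the successive differences of the rank sequence are
\(e_n-P_{n-1-M}\), so we must keep \(e\) from recovering after it has become
small. The difficulty is that \(e\) is irregular in low ranks. For
\(X=(1,2,3)\) and \(Y=(1)\), its coefficients are \(-1,0,1,0,4,9,10,7,2\).
Deleting a part expresses \(e\) as a moving sum of the sequence for a shorter
pair, and this carries the irregular terms up to the ranks that matter.

We avoid determining the shape of those terms. It is enough to bound them
individually from above and their sums from below.
Proposition~\ref{prop:records} controls \(e\) from the middle rank to the mode
of \(P\). Proposition~\ref{prop:lag} controls it beyond the mode, by an
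induction that uses two different deletions and compares terms at a distance
at least the largest part. These two propositions, with
Lemma~\ref{lem:middle}, are the new part of the proof. They replace the
unimodality theorem for weighted differences in
\cite[Proposition~5.18]{zz}, which we neither use nor reprove.

The rest of the framework comes from \cite{zz}: the splitting formula, the
decompositions into intervals, the polynomial \(\E_X\), the deletion of a part
from the heavier arm, the use of Pouzet's inequality, and the comparison with
a lower peak. We prove everything we need except Pouzet's inequality.

\section{Preliminaries and interval decompositions}\label{sec:prelim}

We identify a polynomial \(f\) with its coefficient sequence
\((f_n)_{n\in\mathbb Z}\) and put \(\Delta f_n=f_n-f_{n-1}\). A property holds
\emph{from} \(m\), or \emph{through} \(m\), if it holds on the indices
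\(n\ge m\), or \(n\le m\). An \emph{arm} is a weakly increasing composition,
which may be empty. Reading a composition backward does not change its rank
polynomial \(F_w\). The first formula below is \cite[Lemma~2.1]{zz}, and we
include its proof.

\begin{lemma}[Splitting at a largest part]\label{lem:split}
If \(M\ge1\) is at least every part of the compositions \(U\) and \(V\), then
\begin{equation}\label{eq:split}
 F_{UMV}=F_U+F_V+(S_M-1)F_UF_V .
\end{equation}
In particular,
\begin{equation}\label{eq:append}
 F_{UM}=1+S_MF_U .
\end{equation}
\end{lemma}
\begin{proof}
Suppose \(u\preceq UMV\) but \(u\not\preceq U\). Write \(u=xjy\), where \(x\)
is the longest prefix with \(x\preceq U\) and \(j\) is a single part. Then
\(j\le M\), and \(y\preceq V\) because \(j\) cannot be placed inside \(U\).
Conversely, every triple with \(x\preceq U\), \(j\le M\), \(xj\not\preceq U\)
and \(y\preceq V\) arises in this way. The words \(xj\) with \(x\preceq U\)
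and \(j\le M\) are counted by \(S_MF_U\), and they include all nonempty
subwords of \(U\). Hence \(F_{UMV}=F_U+(S_MF_U-F_U+1)F_V\).
\end{proof}

Call a sequence \emph{single-crossing} if it has no positive term anywhere
after a negative term. A sequence is unimodal exactly when its successive
differences are single-crossing.

\begin{lemma}[Moving sums]\label{lem:window}
If \((d_k)_{k\ge k_0}\) is single-crossing and \(t\ge1\), then
\((d_k+\cdots+d_{k+t-1})_{k\ge k_0}\) is single-crossing.
\end{lemma}
\begin{proof}
Suppose the sum starting at \(k\) is negative, and let \(d_i\) be its first
negative term. Until it starts at \(i\), the sum moves right by losing
nonnegative terms and gaining nonpositive ones. From then on all its terms are
nonpositive.
\end{proof}

Thus \(S_tF_w\) is unimodal whenever \(F_w\) is. Its coefficients at ranks
zero and one are \(0\) and \(1\), so we recover Sagan's observation
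\cite{sagan} that
\begin{equation}\label{eq:sagan}
 F_w\text{ unimodal}\quad\Longrightarrow\quad 1+S_tF_w\text{ unimodal}.
\end{equation}

An \emph{interval} is a polynomial \(\iv pq=z^p+\cdots+z^q\) with \(p\le q\).
Its \emph{endpoint sum} is \(p+q\). Endpoint sums add under multiplication,
since
\begin{equation}\label{eq:product}
 \iv pq\iv{p'}{q'}=\sum_{i=0}^{\min(q-p,\,q'-p')}\iv{p+p'+i}{q+q'-i}.
\end{equation}
If \(f\) is a sum of intervals with endpoint sums at least \(c\), then
\begin{equation}\label{eq:reflect}
 f_i\le f_j\qquad(i\le j,\ \ i+j\le c),
\end{equation}
because each of these intervals that contains \(i\) also contains \(j\).

Following \cite{zz}, an arm \(X\) of weight \(a\) is an \emph{interval arm} if
\(F_X=\iv0a\), and we put
\[
 \E_X=(2z-1)F_X+1-z .
\]
The next two lemmas are variants of \cite[Lemmas~2.3, 5.9 and 5.11]{zz}.

\begin{lemma}[Intervals of an arm]\label{lem:arm}
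For an arm \(X\) of weight \(a\), the polynomial \(F_X\) is the sum of
\(\iv0a\) and further intervals whose endpoint sums lie between \(a+1\) and
\((3a-1)/2\). If \(X\) is not an interval arm, then it has at least two parts,
its last part is at least two, and \(\iv2{a-1}\) is one of the further
intervals.
\end{lemma}
\begin{proof}
By \eqref{eq:append}, an arm with at most one part, or with all parts equal to
one, is an interval arm. Otherwise \(X=Zt\) with \(t\ge2\) and
\(c=\wt(Z)\ge1\), so \(a\ge3\). Apply induction to \(Z\) in
\(F_X=1+S_tF_Z\). By \eqref{eq:product}, \(S_t\iv0c\) is a sum of intervals
\(\iv1a,\iv2{a-1},\ldots\) with endpoint sum \(a+1\le(3a-1)/2\), and the
constant term turns the first of these into \(\iv0a\). The further intervals
of \(F_Z\) yield endpoint sums between \(a+2\) and
\((3c-1)/2+t+1\le(3a-1)/2\).
\end{proof}

\begin{lemma}[Intervals of \(\E_X\)]\label{lem:source}
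For a nonempty arm \(X\) with weight \(a\) and last part \(t\), the polynomial
\(\E_X\) is a sum of intervals with endpoint sums at least \(a+3\). One of them
is \(\iv\kappa{a+1}\), where \(2\le\kappa\le t+1\) and \(\binom\kappa2\le a\).
If \(X\) is not an interval arm, then \(\kappa\ge3\).
\end{lemma}
\begin{proof}
The empty arm has \(\E=z\), and \eqref{eq:append} gives
\(\E_{Zt}=S_t\E_Z+z^{t+1}\). For a single part this is
\(\iv2{t+1}+\iv{t+1}{t+1}\), as required. Now let \(X=Zt\), where \(Z\) has
weight \(c\ge1\) and distinguished interval \(\iv{\kappa'}{c+1}\). Then
\(2\le\kappa'\le t+1\). By induction, \(S_t\E_Z\) is a sum of intervals with
endpoint sums at least \(a+4\), among them
\[
 \iv{\kappa'+i}{a+2-i}\qquad(1\le i\le\min(t,\,c+2-\kappa')).
\]
If \(t>c\), the monomial \(z^{t+1}\) is an interval with endpoint sum
\(2t+2\ge a+3\). If \(t\le c\), the value \(i=t+2-\kappa'\) is in the displayed
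range. Its interval starts at \(t+2\), and attaching \(z^{t+1}\) lowers the
endpoint sum by only one.

In either case the interval with \(i=1\) becomes \(\iv\kappa{a+1}\) with
\(\kappa=\min(\kappa'+1,t+1)\). Either \(\kappa=\kappa'\), or
\(\kappa=\kappa'+1\) and \(\kappa'\le t\). Thus
\(\binom\kappa2\le\binom{\kappa'}2+t\le a\). Finally, \(t\ge2\) gives
\(\kappa\ge3\).
\end{proof}

The one result we quote is an inequality of Pouzet
\cite[Theorem~5]{pouzet}; see also \cite[Corollary~2.11]{pr}. If a relational
structure on \(N\) points has \(\varphi(n)\) isomorphism types of induced
substructures on \(n\) points, then \(\varphi(n)\le\varphi(n+k)\) whenever
\(2n+k\le N\). The entries of the layered permutation of \(w\), ordered by
position and by value, form a structure with \(\varphi(n)=a_n(w)\). Hence
\begin{equation}\label{eq:pouzet}
 a_{n-1}(w)\le a_n(w)\qquad(2n\le\wt(w)+1).
\end{equation}

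\section{Products of two arms up to the mode}\label{sec:product}

For a pair of arms \(X,Y\), put
\[
 \begin{gathered}
 A=F_X,\quad B=F_Y,\quad a=\wt(X),\quad b=\wt(Y),\quad
 \ell=\min(a,b),\quad L=\max(a,b),\\
 P=AB,\qquad e=(2z-1)P,\qquad \theta=\lfloor(a+b)/2\rfloor+2 .
 \end{gathered}
\]
Thus \(e_n=P_{n-1}-\Delta P_n\) and \(\theta\ge\ell+2\). The pair is
\emph{exceptional} if \(a=b\) and at least one arm is an interval arm. This
includes the pair of empty arms. The inductions in this section and the next
are on the total number of parts, with the exceptional pairs as base cases.

When \(X=Zt\), a prime marks the corresponding object for the pair \(Z,Y\).
By \eqref{eq:append} we have \(P=B+S_tP'\) and \(e=(2z-1)B+S_te'\). Whichever
arm is heavier, it follows that
\begin{align}
 P_{n+1}-P_n&=P'_n-P'_{n-t} &&(n\ge b+1),\label{eq:Pstep}\\
 e_n&=e'_{n-t}+\cdots+e'_{n-1} &&(n\ge b+2),\label{eq:esum}\\
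 e_{n+1}-e_n&=e'_n-e'_{n-t} &&(n\ge b+2).\label{eq:estep}
\end{align}

\subsection{The shape of the product}

The proof of the first lemma follows \cite[Lemma~5.1]{zz}.

\begin{lemma}[The mode]\label{lem:mode}
There is an index \(\sigma\) with
\[
 P_0\le\cdots\le P_\sigma>P_{\sigma+1}>\cdots>P_{a+b+1}=0 .
\]
For an exceptional pair, \(\sigma=\ell\) and \(e\) is nonincreasing from
\(\ell+1\). For every other pair, \(\sigma>\ell\). In all cases,
\begin{equation}\label{eq:level}
 P_n\ge P_\ell\quad(\ell\le n\le L),\qquad P_{L+1}\ge P_\ell-1 .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:arm}, \(P\) is \(\iv0a\iv0b\) plus intervals with endpoint
sums at least \(a+b+1\). The product \(\iv0a\iv0b\) has endpoint sums \(a+b\),
and its coefficients at \(\ell\) and \(L+1\) are \(\ell+1\) and \(\ell\). So
\eqref{eq:reflect} gives \eqref{eq:level}.

For an exceptional pair, take \(A=\iv0a\). Then
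\(P_{n+1}-P_n=B_{n+1}-B_{n-a}\) is positive for \(0\le n<a\) and negative for
\(a\le n\le2a\). Moreover \(e=\iv0a\E_Y-1+z^{a+1}\), where \(\E_Y\) is
nonnegative of degree \(a+1\). Thus \(e\) is nonincreasing from \(a+1\).

For any other pair, take \(a\ge b\) and \(X=Zt\). If \(a>b\), then \(P\) is
nondecreasing through \(b+1\) by \eqref{eq:reflect}. The same holds if
\(a=b\), because the unit lost by \(\iv0a^2\) between ranks \(a\) and \(a+1\)
is gained by \(\iv2{a-1}^2\). So the least \(\sigma\) with
\(P_{\sigma+1}<P_\sigma\) exceeds \(b\). By \eqref{eq:Pstep},
\(P'_\sigma<P'_{\sigma-t}\), whence \(\sigma>\sigma'\). Let
\(\sigma\le n\le a+b\). If \(n-t\le\sigma'\), then
\(P'_n\le P'_\sigma<P'_{\sigma-t}\le P'_{n-t}\). If \(n-t>\sigma'\), then
\(P'_n<P'_{n-t}\) by the strict decrease of \(P'\). In both cases
\(P_{n+1}<P_n\).
\end{proof}

From \(e_n=P_{n-1}-\Delta P_n\) we now obtain
\begin{equation}\label{eq:sandwich}
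 e_n\le P_{n-1}\quad(n\le\sigma),\qquad
 e_n>P_{n-1}\quad(\sigma<n\le a+b+1).
\end{equation}
Before the mode we have no such lower bound for single terms. There is one for
averages, because the differences telescope. For \(m\le\sigma\),
\begin{equation}\label{eq:average}
 \sum_{n=m}^{\sigma+1}e_n
 =P_{m-1}+\sum_{n=m}^{\sigma}P_{n-1}+(P_\sigma-P_{\sigma+1})
 \ge(\sigma+2-m)P_{m-1}.
\end{equation}
Finally, when \(a\ge b\), the polynomial \(e=\E_XB-(1-z)B\) agrees with
\(\E_XB\) from \(\ell+2\). Lemmas~\ref{lem:arm} and \ref{lem:source}, with
\eqref{eq:reflect}, give
\begin{equation}\label{eq:ereflect}
 e_i\le e_j\qquad(\ell+2\le i\le j,\ \ i+j\le a+b+3).
\end{equation}

\subsection{Records}

Call an index \(n\) a \emph{record} of \(e\) if \(e_m\le e_n\) for all
\(m\le n\).

\begin{lemma}[A record near the middle]\label{lem:middle}
If the pair is not exceptional, then \(\theta\) is a record of \(e\).
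\end{lemma}
\begin{proof}
Take \(a\ge b\), and let \(\kappa\) be given by Lemma~\ref{lem:source} for
\(X\). Summing over the intervals \(I=\iv pq\) of \(B\) in
Lemma~\ref{lem:arm}, we have
\begin{equation}\label{eq:pieces}
 e=\sum_I\bigl(\E_XI-z^p+z^{q+1}\bigr).
\end{equation}
Each of these intervals satisfies \(p+\kappa\le\theta\), that is,
\(2p+2\kappa-4\le a+b\). For \(I=\iv0b\) this follows from
\(2\kappa-4\le\binom\kappa2\le a\). For the others, \(2p\le(3b-1)/2\). Since
\((\kappa-4)(\kappa-5)\ge0\), we also have \(4\kappa-10\le\binom\kappa2\le a\).
So the integer \(2p+2\kappa-4\) is at most \((a+3b+1)/2\le a+b+\frac12\).

The intervals of \(\E_XI\) have endpoint sums at least \(a+b+3\ge2\theta-1\),
so each of them is nondecreasing through \(\theta\). As \(q+1<\theta\), the
summand of \(I\) in \eqref{eq:pieces} has a record at \(\theta\) provided that
\(\E_XI\) rises strictly at some \(n\) with \(q+2\le n\le\theta\). Keeping only
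the interval \(\iv\kappa{a+1}\) of \(\E_X\) gives
\begin{equation}\label{eq:rise}
 \Delta(\E_XI)_n\ge I_{n-\kappa}-I_{n-a-2}\qquad(n\le\theta).
\end{equation}
Choose \(n=\max(p+\kappa,q+2)\le\theta\). Then \(I_{n-\kappa}=1\). Also
\(n\le p+a+1\), and hence \(I_{n-a-2}=0\), unless \(a=b\) and \(I=\iv0b\).

In that case \(\theta=b+2\), and the summand of \(\iv0b\) can exceed its value
at \(\theta\) only at \(b+1\), and only by one. Neither arm is an interval arm,
so \(\iv2{b-1}\) occurs in \(B\) and \(3\le\kappa\le\binom\kappa2\le b\). By
\eqref{eq:rise}, the summand of \(\iv2{b-1}\) gains at least one between
\(b+1\) and \(b+2\), which covers the loss.
\end{proof}

\begin{proposition}[Records up to the mode]\label{prop:records}
Every \(n\) with \(\theta\le n\le\sigma+1\) is a record of \(e\).
\end{proposition}
\begin{proof}
For an exceptional pair the range is empty. Otherwise take \(a\ge b\) and
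\(X=Zt\). By Lemma~\ref{lem:middle} and \eqref{eq:estep}, it suffices to prove
\(e'_n\ge e'_{n-t}\) for \(\theta\le n\le\sigma\). If \(n\le\sigma'+1\), this
holds by induction, since \(\theta\ge\theta'\).

If \(n>\sigma'+1\), then \(e'_n\ge P'_{n-1}\). As \(\Delta P_n\ge0\),
\eqref{eq:Pstep} gives \(P'_{n-1}\ge P'_{n-1-t}\). Unimodality of \(P'\) then
forces \(\Delta P'_{n-t}\ge0\), and so
\(e'_n\ge P'_{n-1-t}\ge e'_{n-t}\).
\end{proof}

\section{Products of two arms beyond the mode}\label{sec:lag}

Put \(\lambda=\max(P_\ell,e_{\ell+1})\). By \eqref{eq:sandwich},
\begin{equation}\label{eq:low}
 e_k\le\lambda\qquad(k\le\ell+1),
\end{equation}
and \(\lambda=P_\ell\) unless the pair is exceptional. Only part~(i) of the
next proposition is needed at the peak. Part~(ii) is what makes the induction
close.

\begin{proposition}[Low levels and long steps]\label{prop:lag}
The following hold for every pair of arms.
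\begin{enumerate}
\item[\textup{(i)}] The sequence \(\min(e_n,\lambda)\) is nonincreasing for
\(n>\sigma\).
\item[\textup{(ii)}] If \(r\ge1\) is at least every part of \(X\) and \(Y\),
then \((e_{m+r}-e_m)_{m\ge\ell+2}\) is single-crossing.
\end{enumerate}
\end{proposition}
\begin{proof}
For an exceptional pair, both statements follow from Lemma~\ref{lem:mode}.
Consider any other pair, and assume both statements for pairs with fewer
parts.

\smallskip\noindent\emph{Proof of \textup{(i)}.}
Name the arms so that \(X=Zt\) ends in a largest part of the pair. For
\(n\ge L+2\), formula \eqref{eq:estep} applies and \(n-t\ge\ell'+2\). So (ii)
for the shorter pair, with \(r=t\), shows that \(e\) is unimodal from \(L+2\).

Suppose \(\ell\ge1\), so that \(L+2\le a+b+1\). By \eqref{eq:sandwich} and
\eqref{eq:level},
\[
 e_n\ge P_{n-1}+1\ge P_\ell=\lambda
 \qquad\bigl(\sigma<n\le\max(\sigma+1,L+2)\bigr).
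\]
From the end of this range onward, \(e\) is a unimodal sequence whose first
term is at least \(\lambda\). This gives (i). If \(\ell=0\), the same bound
holds for \(\sigma<n\le L+1\), and \(e\) vanishes afterward.

\smallskip\noindent\emph{Proof of \textup{(ii)}.}
Now name the arms so that \(a\ge b\), and write \(X=Zt\). Suppose that
\(b+2\le m<j\) and \(e_{m+r}<e_m\). We must show that \(e_{j+r}\le e_j\). By
\eqref{eq:esum},
\[
 e_{n+r}-e_n=\sum_{k=n-t}^{n-1}(e'_{k+r}-e'_k)\qquad(n\ge m).
\]
The terms \(e'_{k+r}-e'_k\) are single-crossing from \(k=\ell'+2\) by
induction. If none of those with \(m-t\le k\le\ell'+1\) is negative, they are
single-crossing from \(m-t\), and Lemma~\ref{lem:window} finishes the proof. We
may therefore fix \(k\) with
\[
 m-t\le k\le\ell'+1,\qquad e'_{k+r}<e'_k .
\]

The following fact will be used three times.
\begin{quote}
\((*)\) If \(x\ge\theta'\) and \(e'_x<e'_h\) for some \(h\le\ell'+1\), then
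\(e'_x<\lambda'\) and \(e'\) is nonincreasing from \(x\).
\end{quote}
Indeed, \(e'_x<\lambda'\) by \eqref{eq:low}. Since \(x\) is not a record,
Proposition~\ref{prop:records} gives \(x>\sigma'\), and (i) for the shorter
pair applies.

By \eqref{eq:ereflect}, \(2m+r\ge a+b+4\). As \(r\ge t\), we get
\(2(m+r-t)\ge(a-t)+b+4\), and hence
\[
 k+r\ge m+r-t\ge\theta' .
\]
So \((*)\) applies at \(k+r\). Let \(n\ge m+r\). Since \(k\le b+1<m\), we have
\(e'_n\le e'_{k+r}<e'_k\). If \(e'_{n-t}<e'_n\), then \((*)\) would also apply
at \(n-t\) and give \(e'_n\le e'_{n-t}\), which is absurd. By \eqref{eq:estep},
\(e\) is therefore nonincreasing from \(m+r\). If \(e_j\ge e_m\), it follows
that \(e_j>e_{m+r}\ge e_{j+r}\), and we are done.

Otherwise \(e_{i+1}<e_i\) for some \(i\) with \(m\le i<j\). Then
\(i\ge\theta\ge\theta'\) by \eqref{eq:ereflect}, and \(e'_i<e'_{i-t}\) by
\eqref{eq:estep}. Thus \(i>\sigma'+1\) by Proposition~\ref{prop:records}. Put
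\(y=j+r-t\) and \(\gamma=e'_y\), so that \(y\ge j>i\). We have
\(\gamma<\lambda'\). If \(j-t\ge k\), this follows from \((*)\) at \(k+r\). If
\(j-t<k\), then \(i-t\le\ell'+1\), and it follows from \((*)\) at \(i\). Now
(i) for the shorter pair gives
\begin{equation}\label{eq:gamma}
 e'_x\ge\gamma\quad(\sigma'<x\le y),\qquad e'_x\le\gamma\quad(x\ge y).
\end{equation}

Hence \(e_{j+r}=e'_y+\cdots+e'_{y+t-1}\le t\gamma\). In
\(e_j=e'_{j-t}+\cdots+e'_{j-1}\), every term with index above \(\sigma'\) is at
least \(\gamma\). If \(j-t\le\sigma'\), this sum begins with the block
\(e'_{j-t},\ldots,e'_{\sigma'+1}\). By \eqref{eq:average},
\eqref{eq:sandwich} and \eqref{eq:gamma}, the average of the block is at least
\[
 P'_{j-t-1}\ge P'_{i-t-1}\ge e'_{i-t}>e'_i\ge\gamma .
\]
In either case \(e_j\ge t\gamma\ge e_{j+r}\).
\end{proof}

\section{Unimodality at a peak}\label{sec:peak}

Let \(M\ge1\) be at least every part of the arms \(X,Y\). By
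\eqref{eq:split}, the rank polynomial of \(XMY\) is
\[
 H_M=A+B+(S_M-1)AB .
\]
Multiplying by \(1-z\) gives
\begin{equation}\label{eq:Hdiff}
 \Delta(H_M)_n=e_n-P_{n-1-M}+\Delta A_n+\Delta B_n ,
\end{equation}
where the last two terms vanish for \(n\ge L+2\). If \(X=Zt\), substituting
\(A=1+S_tF_Z\) gives
\begin{equation}\label{eq:Hstep}
 H_M=1+S_tH'_M+(S_M-S_t)B .
\end{equation}

\begin{theorem}[Two arms and a peak]\label{thm:peak}
The polynomial \(H_M\) is unimodal.
\end{theorem}
\begin{proof}
We induct on \(N=a+b+M\). If both arms are empty, \(H_M\) is an interval. If
an arm ends in \(M\), apply \eqref{eq:Hstep} to that arm and use
\eqref{eq:sagan}. We may thus assume that \(M\) exceeds every part, that
\(a\ge b\), and that \(X=Zt\). Then \(H_{M-1}\) and \(H'_M\) are unimodal by
induction. By \eqref{eq:Hstep}, \(H_M\) agrees with \(S_tH'_M\) from \(b+M+1\),
so
\begin{equation}\label{eq:tail}
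 H_M\text{ is unimodal from }b+M+1 .
\end{equation}
Let \(n\) be the least index with \(\Delta(H_M)_n<0\). If \(n>b+M+1\), we are
done by \eqref{eq:tail}. So assume \(n\le b+M+1\). By \eqref{eq:pouzet},
\[
 2n\ge N+2=a+1+(b+M+1)\ge a+1+n .
\]
Thus \(n\ge a+1\), and equality requires \(n=b+M+1\).

We first show that \(n>\sigma\). Otherwise \(\sigma+1\ge a+2\), and
\eqref{eq:Hdiff} and \eqref{eq:sandwich} give
\[
 \Delta(H_{M-1})_{\sigma+1}=e_{\sigma+1}-P_{\sigma+1-M}>0 .
\]
Then \(H_{M-1}\) is nondecreasing through \(\sigma+1\). Hence
\(H_M=H_{M-1}+z^MP\) is nondecreasing through \(\sigma+1\) as well, contrary to
the choice of \(n\).

Next, \(n\ge a+2\). For if \(n=a+1\), then \(a=b+M\), and \eqref{eq:Hdiff}
reads \(\Delta(H_M)_n=e_{a+1}-P_b-1\). This is nonnegative, since
\(e_{a+1}>P_a\ge P_b\) by \eqref{eq:sandwich} and \eqref{eq:level}.

It now follows from \eqref{eq:Hdiff} that \(e_n<P_{n-1-M}\le P_b\le\lambda\).
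Proposition~\ref{prop:lag}(i) yields
\[
 e_x\le e_n<P_{n-1-M}\le P_{x-1-M}\qquad(n\le x\le\sigma+M+1),
\]
so \(\Delta(H_M)_x<0\) throughout this range. If the pair is not exceptional,
the range includes \(x=b+M+2\), and \eqref{eq:tail} shows that \(H_M\) never
rises afterward.

For an exceptional pair the range ends at \(b+M+1\). By symmetry take
\(A=\iv0a\). Then \(H_M=B+\iv0aK\), where \(K=1+(S_M-1)B=F_{YM}-F_Y\) has
nonnegative coefficients and degree \(b+M\). Therefore
\(\Delta(H_M)_x=-K_{x-a-1}\le0\) for all \(x>b+M\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The empty composition is trivial. A nonempty bitonic composition has the form
\(XMV\), where \(M\) is a largest part, \(X\) is an arm, and \(V\) is the
reverse of an arm \(Y\). Since \(F_V=F_Y\), its rank polynomial is \(H_M\) by
\eqref{eq:split}, and Theorem~\ref{thm:peak} applies. This includes the
compositions with no descent.

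If \(w\) has exactly one descent, at position \(i\), put \(M=w_i\). Then
\(w=XMYW\), where \(X\) and \(Y\) are arms with parts at most \(M\), and \(W\)
is an arm with parts greater than \(M\). The polynomial \(F_{XMY}\) is unimodal
by Theorem~\ref{thm:peak}. Each part of \(W\) is at least as large as all the
parts before it, so appending these parts in order preserves unimodality by
\eqref{eq:append} and \eqref{eq:sagan}.
\end{proof}

\begin{thebibliography}{9}\small

\bibitem{chen}
L.~Chen, preprint, SSRN 7385218,
\url{https://doi.org/10.2139/ssrn.7385218}. Cited from \cite{zz}.

\bibitem{ms}
P.~R.~W. McNamara and E.~Steingr\'imsson, On the topology of the permutation
pattern poset, \emph{J. Combin. Theory Ser. A} 134 (2015), 1--35.

\bibitem{pouzet}
M.~Pouzet, The profile of relations, arXiv:math/0703211.

\bibitem{pr}
M.~Pouzet and I.~G. Rosenberg, Sperner properties for groups and relations,
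\emph{European J. Combin.} 7 (1986), 349--370.

\bibitem{sagan}
B.~E. Sagan, Compositions inside a rectangle and unimodality,
\emph{J. Algebraic Combin.} 29 (2009), 405--411.

\bibitem{sagan-vatter}
B.~E. Sagan and V.~Vatter, The M\"obius function of a composition poset,
\emph{J. Algebraic Combin.} 24 (2006), 117--136.

\bibitem{vatter}
V.~Vatter, An assortment of problems in permutation patterns: unimodality,
equivalence, derangements, and sorting, \emph{Discrete Math. Theor. Comput.
Sci.} 28:1 (2026), no.~10; arXiv:2602.16355.

\bibitem{zz}
Y.~Zhang and Z.~Zhang, Unimodality of generalized subword counts in
one-descent and bitonic compositions, arXiv:2611.28619, version of
November~25, 2026.

\bibitem{zhang}
Z.~Zhang, preprint, SSRN 7397439,
\url{https://doi.org/10.2139/ssrn.7397439}. Cited from \cite{zz}.

\end{thebibliography}
\end{document}
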